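\documentclass[a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,comma,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\argmin}{\operatorname*{arg\,min}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\betaAL}{\hat\beta_{\textnormal{\tiny AL}}}
\newcommand{\betaLS}{\hat\beta_{\textnormal{\tiny LS}}}
\newcommand{\betaLSj}{\hat\beta_{\textnormal{\tiny LS},j}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
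\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title{Exact Asymptotic Coverage of Confidence Regions\\
Based on the Adaptive Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study confidence regions centered at the adaptive Lasso in a
low-dimensional linear model with correlated regressors and componentwise
tuning. \cite{AS23} found a benchmark set whose fixed enlargements have
infimal asymptotic coverage one and whose fixed contractions have coverage
zero. We determine the transition between these values. Allowing the tuning
parameters to have different rates, we give necessary and sufficient
conditions on the dilation of the set for coverage to tend to zero and for
it to tend to one. For a common rate, we find the limiting coverage
throughout the transition, where only bounds were known. Our formula is the
best possible lower bound for every design, and it is the actual limit for
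all limiting Gram matrices outside a closed null set. For a common rate and
every design, we also construct a closed-form region whose infimal coverage
converges to a prescribed level.
\end{abstract}

\section{Introduction} \label{sec:intro}

The adaptive Lasso of \cite{Zou06} modifies the Lasso \citep{Tib96} by
penalizing each coefficient in inverse proportion to a preliminary
estimate. Suitably tuned, it selects the correct model with probability
tending to one, which accounts for much of its use in statistics and
econometrics.

Inference based on this estimator is delicate. Its distribution does not
converge uniformly in the parameter \citep{PS09}, so a confidence region has
to be judged by its infimal coverage probability. \cite{PS10} compute this
probability for intervals under orthogonal regressors. General designs are
treated by \cite{AS23}, henceforth AS, whose results we number as in the
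arXiv version. Their Theorem~9 is a zero-one law: after scaling, open
supersets of an explicit compact set $\M$ have infimal asymptotic coverage
one, and contractions of $\M$ have coverage zero. For tuning parameters of a
common order, their Theorem~10 bounds the coverage in between, with a normal
probability from above and a chi-squared probability from below.
\cite{RS25} carry the construction of regions with coverage one over to
cointegrating regressions. For the ordinary Lasso, \cite{ES18} give an exact
formula for the minimal coverage of a class of regions. To our knowledge,
there is no such formula for the adaptive Lasso with correlated regressors,
and no region of this kind whose asymptotic level is known to be exactly
$1-\alpha$.

\smallskip

In this paper, we first turn the zero-one law into two equivalences that
hold for every design and for tuning parameters of arbitrary relative sizes
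(Theorem~\ref{thm:01}). The thresholds for coverage zero and coverage one
can be of different orders. The second is determined by $2^p$ points, the
corners of the benchmark set. These points also determine the probability of
non-coverage up to a factor $p$ (Theorem~\ref{thm:bounds}).

We then find the limiting coverage in the setting of Theorem~10 of AS
(Theorem~\ref{thm:exact}). It is a finite-dimensional infimum of Gaussian
probabilities, each involving a projection onto a polyhedral cone. It
increases continuously from zero to one, so every level can be attained.
Theorem~\ref{thm:closed} gives a second region of exact level that requires
no optimization.

Several of our tools are established ones. Bounding coverage through the
event that the estimator vanishes goes back to \cite{Poe09} and is used by
AS. Reducing infimal coverage to drifting subsequences is standard
\citep[see, e.g.,][]{AG10}, as is approximating a perturbed convex program
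by a quadratic program on a cone \citep{BS00}.

\smallskip

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:LS}
describes the estimation error and the corners. The sharp zero-one law is in
Section~\ref{sec:01}. Section~\ref{sec:dist} approximates the distribution
near the boundary of the region, and Section~\ref{sec:exact} derives the
exact coverage from it. Section~\ref{sec:summary} concludes. The proofs are
collected in Appendix~\ref{sec:proofs}.

\section{Setting and Notation} \label{sec:setting}

The data follow the model $y=X\beta+\varepsilon$ with $\beta\in\R^p$ and
fixed $p$. The matrix $X\in\R^{n\times p}$ is non-random and has rank $p$,
and $C_n=X'X/n$ converges to a positive definite matrix $C$. The law of
$\varepsilon$ does not depend on $\beta$. Beyond that, we only need that the
least-squares (LS) estimator satisfies
$$
Z_n=\sqrt n(\betaLS-\beta)\dto Z\sim N(0,\sigma^2C^{-1}),\qquad\sigma>0.
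$$
This holds for i.i.d.\ centered errors with variance $\sigma^2$ if the rows
of $X$ have maximal norm $o(\sqrt n)$. The adaptive Lasso is
$$
\betaAL=\argmin_{b\in\R^p}\Big\{\|y-Xb\|^2
+2\sum_{j=1}^p\lambda_j\frac{|b_j|}{|\betaLSj|}\Big\},
$$
where $b_j$ is fixed at zero if $\betaLSj=0$. The tuning parameters
$\lambda_j>0$ are non-random and depend on $n$. Put
$\lambda^*=\max_j\lambda_j$ and $L=\sqrt{\lambda^*}$. Throughout we assume
\begin{equation}\label{eq:tuning}
\lambda^*\to\infty\qquad\text{and}\qquad\liminf_n\min_j\lambda_j>0 .
\end{equation}
Thus some $\lambda_j$ may stay bounded while others diverge at different
rates. The condition $\lambda^*/n\to0$ of AS is not needed.

For $v\in\R^p$ and $a\in(0,\infty)^p$, let
$$
q_j(v)=v_j(C_nv)_j,\qquad M(a)=\{v\in\R^p:q_j(v)\le a_j\text{ for all }j\}.
$$
The set $M(a)$ is symmetric, and it is compact because
$\sum_jq_j(v)=v'C_nv$. The finite-sample sets of AS are
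$\Mhat_d=L^{-1}M(d\lambda)$ for $d>0$. We study their infimal coverage
$$
\pi_n(d)=\inf_{\beta\in\R^p}
\P_\beta\Big(\beta\in\betaAL-\sqrt{\lambda^*/n}\,\Mhat_d\Big),
$$
which is non-decreasing in $d$.

We speak of a \emph{common rate} if
$\lambda/\lambda^*\to\lambda^0\in(0,1]^p$. In that case a superscript $0$
indicates that $(C_n,\lambda)$ has been replaced by $(C,\lambda^0)$. The
benchmark set is $\M=\{m:q_j^0(m)\le\lambda_j^0\text{ for all }j\}$, and
$l_0=\sum_j\lambda_j^0$. For every $\delta\in(0,1)$ we eventually have
$(1-\delta)\M\subseteq\Mhat_1\subseteq(1+\delta)\M$. The standard normal cdf
is denoted by $\Phi$.

\begin{remark*}
Unpenalized regressors can be partialled out. Minimizing over their
coefficients first shows that the other components of $\betaAL$ form the
adaptive Lasso for the residualized regressors, with the same LS weights.
Our results apply to this subvector, with $C_n$ replaced by the
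corresponding Schur complement.
\end{remark*}

\section{Relationship to the LS estimator} \label{sec:LS}

Put $D=\sqrt n(\betaLS-\betaAL)$ and $h=\sqrt n(\beta-\betaAL)=D-Z_n$. The
region covers $\beta$ if and only if $q_j(h)\le d\lambda_j$ for all $j$.
Lemma~1 of AS states that $D\in M(\lambda)$ always holds; see also
\eqref{eq:slack} below. With the bilinear form
$\langle v,z\rangle_j=v_j(C_nz)_j+z_j(C_nv)_j$ we have
\begin{equation}\label{eq:expand}
q_j(h)=q_j(D)-\langle D,Z_n\rangle_j+q_j(Z_n).
\end{equation}
The size of the middle term is measured by the norm of
$\langle v,\cdot\rangle_j$ with respect to $\|z\|_n=(z'C_nz)^{1/2}$. This
norm is
$$
s_j(v)=\Big((C_n)_{jj}v_j^2+2q_j(v)+(C_n^{-1})_{jj}(C_nv)_j^2\Big)^{1/2},
$$
a seminorm in $v$. Define
$$
\bar s_j=\max_{v\in M(\lambda)}s_j(v),\qquad
\mu_n=\min_j\frac{\lambda_j}{\bar s_j}.
$$
Although $M(\lambda)$ need not be convex, the maximum is easy to compute.
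Call $v$ a \emph{corner} of $M(a)$ if $q_j(v)=a_j$ for all $j$.

\begin{lemma}[Corners] \label{lem:corners}
Each open orthant contains exactly one corner of $M(a)$, namely the
minimizer of $v'C_nv-2\sum_ja_j\log|v_j|$ on that orthant. The convex hull
of $M(a)$ is the polytope spanned by the corners. In particular, $s_j$
attains its maximum over $M(a)$ at a corner.
\end{lemma}

Existence and uniqueness of the corners are known from matrix scaling
\citep{MO68,OL03}. Evaluating $s_j$ at the point of $M(\lambda)$ that is a
multiple of the $j$-th unit vector and has $q_j=\lambda_j$ gives the lower
bound in
\begin{equation}\label{eq:sbar}
4\lambda_j\le\big(3+(C_n)_{jj}(C_n^{-1})_{jj}\big)\lambda_j
\le\bar s_j^2=O(\lambda^*).
\end{equation}

\section{Coverage zero and coverage one} \label{sec:01}

We begin by characterizing the two extreme cases.

\begin{theorem}[Sharp zero-one law] \label{thm:01}
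Let $(d_n)$ be a bounded sequence of positive numbers. Then
\begin{enumerate}
\item $\pi_n(d_n)\to1$ if and only if $\mu_n(d_n-1)\to\infty$;
\item $\pi_n(d_n)\to0$ if and only if $\sqrt{\lambda^*}(d_n-1)\to-\infty$.
\end{enumerate}
\end{theorem}

Under a common rate, $\mu_n$ is of order $\sqrt{\lambda^*}$, and constant
sequences $d_n$ give back Theorem~9 of AS. In general the two thresholds
differ. For fixed $d>1$, coverage tends to one exactly if $\mu_n\to\infty$.
If $C_n$ is diagonal, this means $\min_j\lambda_j\to\infty$. If $C$ has no
zero entries, evaluating $s_j$ on the coordinate axis of the largest tuning
parameter shows that every $\bar s_j$ is of order $\sqrt{\lambda^*}$. The
condition then becomes
$$
\min_j\lambda_j/\sqrt{\lambda^*}\to\infty ,
$$
which is $\psi=0$ in the notation of AS. For instance, with two correlated
regressors and $\lambda=(n^{1/2},n^{1/5})'$, model selection is consistent
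by Theorem~6 of AS, but no bounded sequence $d_n$ yields coverage one. This
is compatible with their Theorem~9, since $\Mhat_{d_n}$ then contains no
fixed neighborhood of their limiting set.

Whenever coverage one is attainable, the corners also describe how it is
approached.

\begin{theorem}[Explicit bounds] \label{thm:bounds}
Suppose that $\mu_n\to\infty$ and that
$(d_n-1)\lambda_j/(\sigma\bar s_j)\to\rho_j\in(0,\infty]$ for all $j$. Then
$$
1-\sum_{j=1}^p\Phi(-\rho_j)\le\liminf_n\pi_n(d_n)
\le\limsup_n\pi_n(d_n)\le\min_j\Phi(\rho_j).
$$
\end{theorem}

The two bounds on the probability of non-coverage differ by at most a factor
$p$. They coincide if one of the ratios $\lambda_j/\bar s_j$ is of smaller
order than all others. By \eqref{eq:sbar}, the upper bound is never larger
than the one in Theorem~10 of AS, which requires a common rate.

\section{Asymptotic distribution at the boundary} \label{sec:dist}

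From now on we assume a common rate. In Theorem~7 of AS, the limit of $h/L$
is then a point mass. Coverage is decided by the fluctuations of $h$ of
order one, which we describe next.

A \emph{configuration} is a triple $\gamma=(m,\zeta,c)$ with $m\in\M$,
$\zeta\in\{-1,0,1\}^p$ and $c\in\R^p$, such that every index belongs to one
of the sets
\begin{align*}
O&=\{j:\zeta_j=0,\ |q_j^0(m)|<\lambda_j^0\},\\
T&=\{j:\zeta_j\ne0,\ q_j^0(m)<\zeta_j\lambda_j^0\},\\
S&=\{j:\zeta_j\ne0,\ q_j^0(m)=\zeta_j\lambda_j^0\}.
\end{align*}
Here $m$ is the limit of $h/L$ and $c$ is a local offset. The components in
$O$ are estimated by zero, those in $T$ are selected, and those in $S$ are
on the verge of selection. The value $\zeta_j=-1$ marks a component that,
when selected, has the opposite sign to its LS estimate. The binding
constraints are $J=\{j:q_j^0(m)=\lambda_j^0\}\subseteq S$.

With $g=Cm$, define
\begin{gather*}
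B=C+\diag\big(\zeta_jg_j^2/\lambda_j^0\big),\qquad
\K=\{t\in\R^p:t_j=0\text{ for }j\in O,\ g_jt_j\ge0\text{ for }j\in S\},\\
\tau(x)=\argmin_{t\in\K}\,(t'Ct-2t'x),\qquad
H_\gamma(z)=\max_{j\in J}\frac{m_j\big(c-B\tau(c+Bz)\big)_j}{\lambda_j^0},
\end{gather*}
where $H_\gamma=-\infty$ if $J$ is empty. The vector $\tau(x)$ is the
projection of $C^{-1}x$ onto the cone $\K$ in the inner product given by
$C$. Hence $H_\gamma$ is piecewise affine.

\begin{proposition}[Boundary approximation] \label{prop:local}
Let $\sqrt{\lambda^*}(d_n-1)\to\nu\in\R$. Every sequence $\beta_n$ has a
subsequence along which there are configurations $\gamma_n=(m,\zeta,c_n)$,
with fixed $m$ and $\zeta$, such that for every $\delta>0$
\begin{align*}
\P\big(H_{\gamma_n}(Z)\le\nu-\delta\big)-o(1)
&\le\P_{\beta_n}\Big(\beta_n\in\betaAL-\sqrt{\lambda^*/n}\,\Mhat_{d_n}\Big)\\
&\le\P\big(H_{\gamma_n}(Z)\le\nu+\delta\big)+o(1).
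\end{align*}
\end{proposition}

The margin $\delta$ is needed because $H_\gamma(Z)$ can have atoms. The
resulting discontinuities disappear when we take the infimum over all
configurations,
\begin{equation}\label{eq:Gamma}
\Gamma(\nu)=\inf_\gamma\P\big(H_\gamma(Z)\le\nu\big).
\end{equation}

\begin{proposition}[Properties of $\Gamma$] \label{prop:Gamma}
The function $\Gamma$ is a Lipschitz continuous, strictly increasing
bijection from $\R$ onto $(0,1)$.
\end{proposition}

\section{Confidence regions -- exact coverage} \label{sec:exact}

Call $(C,\lambda^0)$ \emph{regular} if, at every $m\in\M$, the gradients
$\nabla q_j^0(m)$ of the indices $j$ with $|q_j^0(m)|=\lambda_j^0$ are
linearly independent.

\begin{theorem}[Exact coverage] \label{thm:exact}
Assume a common rate, and let $\sqrt{\lambda^*}(d_n-1)\to\nu\in\R$.
\begin{enumerate}
\item For every design, $\liminf_n\pi_n(d_n)\ge\Gamma(\nu)$.
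\item If $(C,\lambda^0)$ is regular, then $\lim_n\pi_n(d_n)=\Gamma(\nu)$.
\item For every design, there are tuning parameters $\tilde\lambda_j$ with
$\tilde\lambda_j/\lambda_j\to1$ such that $\lim_n\pi_n(d_n)=\Gamma(\nu)$
when the estimator and the region use $\tilde\lambda$.
\end{enumerate}
\end{theorem}

By (a) and (c), $\Gamma(\nu)$ is the best lower bound that can be stated in
terms of $C$, $\lambda^0$, $\sigma$ and $\nu$, without any condition on $C$.
The condition in (b) is mild.

\begin{proposition}[Regularity] \label{prop:regular}
For each $\lambda^0$, the matrices $C$ for which $(C,\lambda^0)$ is not
regular form a relatively closed Lebesgue null set in the positive definite
cone. Moreover, $(C,\lambda^0)$ is regular if
$$
\Big(\sqrt{C_{jj}(C^{-1})_{jj}}-1\Big)(l_0-2\lambda_j^0)<2\lambda_j^0
\qquad\text{for all }j.
$$
\end{proposition}

Under uniform tuning, the last condition holds for all designs with $p\le2$,
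and for $p=3$ if all products $C_{jj}(C^{-1})_{jj}$ are below $9$. Both
matrices used in the illustrations of AS satisfy it.

Let $\nu_\alpha=\Gamma^{-1}(1-\alpha)$. The choice
$d_n=1+\nu_\alpha/\sqrt{\lambda^*}$ has asymptotic level at least $1-\alpha$
for every design. For regular pairs the level is exact, and no smaller
constant is valid. The benchmark $\Mhat_1$ itself then has limiting coverage
$\Gamma(0)$. Explicit estimates are available for $\nu>0$ and every design:
\begin{equation}\label{eq:sandwich}
1-\sum_j\Phi\Big(-\frac{\nu\lambda_j^0}{\sigma\bar s_j^0}\Big)
\le\Gamma(\nu)\le
\min_j\Phi\Big(\frac{\nu\lambda_j^0}{\sigma\bar s_j^0}\Big).
\end{equation}

\begin{example*}
If $C$ is diagonal, the $j$-th term in $H_\gamma(Z)$ equals
$(x_j-2(x_j+\xi_j)^+)/\lambda_j^0$, where $x_j=m_jc_j$ and the
$\xi_j\sim N(0,4\sigma^2\lambda_j^0)$ are independent. The infimum is
approached as $x_j\downarrow\nu\lambda_j^0$, and
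$\Gamma(\nu)=\prod_j\Phi(\nu(\lambda_j^0)^{1/2}/(2\sigma))$. This agrees
with \cite{PS10}.

For $p=2$, uniform tuning, unit diagonal and off-diagonal entry $r$, the
corners are $(1,\pm1)'/\sqrt{1\pm r}$ and their negatives, so that
$(\bar s_j^0)^2=2+2/(1-r^2)$. For $r=-0.7$, the bounds of AS place
$\nu_{0.05}/\sigma$ between $3.66$ and $16.49$. Already \eqref{eq:sandwich}
places it between $4.00$ and $4.77$.
\end{example*}

Computing $\nu_\alpha$ requires the optimization in \eqref{eq:Gamma}. This
can be avoided by letting the enlargement vary along the boundary. Fix
$\alpha\in(0,1/2)$ and $\eta\in(0,1)$. Let $\hat\sigma\ge0$ be a consistent
estimator of $\sigma$ whose law does not depend on $\beta$, such as the usual
one based on LS residuals. Define
\begin{gather*}
k(v)=\max\big(1,\#\{j:q_j(v)\ge(1-\eta)\lambda_j\}\big),\\
\Rc_n=\Big\{v:q_j(v)\le\lambda_j+\hat\sigma s_j(v)\,
\Phi^{-1}\big(1-\alpha/k(v)\big)\text{ for all }j\Big\}.
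\end{gather*}
Counting only nearly binding constraints is an idea from moment selection
\citep{ASo10}.

\begin{theorem}[A closed-form region] \label{thm:closed}
Assume a common rate. For every design the following holds.
\begin{enumerate}
\item $\lim_n\inf_\beta\P_\beta(\beta\in\betaAL-n^{-1/2}\Rc_n)=1-\alpha$.
\item Let $\delta>0$, and let $\Rc_n'$ be non-random Borel sets with
$\liminf_n\inf_\beta\P_\beta(\beta\in\betaAL-n^{-1/2}\Rc_n')\ge1-\alpha$.
For all large $n$, the set $\Rc_n'$ contains every $v$ such that, for some
$j$,
$$
0\le q_j(v)\le\lambda_j+\sigma s_j(v)\big(\Phi^{-1}(1-\alpha)-\delta\big)
\quad\text{and}\quad|q_i(v)|\le(1-\eta)\lambda_i\ \text{ for }i\ne j.
$$
\end{enumerate}
\end{theorem}

Thus, on the parts of the boundary described in (b), the one-sided quantile
$\Phi^{-1}(1-\alpha)$ is both sufficient and necessary, whatever the
dimension. For $p=1$ this matches the expansion of the shortest interval in
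\cite{PS10}.

\section{Summary and conclusions} \label{sec:summary}

We have characterized when the regions of AS have asymptotic coverage zero
or one, for all tuning regimes satisfying \eqref{eq:tuning}. Under a common
rate, we have identified the coverage between these extremes and obtained
regions of any prescribed level. Two questions remain open. For pairs
$(C,\lambda^0)$ that are not regular, we know that $\Gamma$ is the sharp
lower bound, but not whether it is the limit along every sequence of designs
and tuning parameters. For tuning parameters of different orders, we obtain
an exact intermediate limit only when the bounds in
Theorem~\ref{thm:bounds} coincide.

\appendix
\section{Appendix -- Proofs} \label{sec:proofs}

We write $\theta=\sqrt n\beta$ and let $z$ denote a value of $Z_n$. Put
$b=\theta+z$, $W=C_nz$ and $w_j=\lambda_j/|b_j|$. The vector
$t=\sqrt n\betaAL$ minimizes $\|t-b\|_n^2+2\sum_jw_j|t_j|$, and $D=b-t$,
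$h=\theta-t$. With $G=C_nD$, it is characterized by
\begin{equation}\label{eq:KKT}
|G_j|\le w_j,\qquad G_j=w_j\sgn(t_j)\ \text{ if }t_j\ne0 .
\end{equation}
Dependence on $n$ is mostly suppressed, and $K$ denotes constants that do
not depend on $n$. We use three consequences of \eqref{eq:KKT}. First,
\begin{equation}\label{eq:slack}
\lambda_j-q_j(D)=(\lambda_j-b_jG_j)+t_jG_j,
\end{equation}
and both summands are non-negative. Second,
\begin{equation}\label{eq:zero}
t=0\iff|q_j(b)|\le\lambda_j\text{ for all }j,
\end{equation}
in which case $h=\theta$. Third, if $t$ and $\tilde t$ solve \eqref{eq:KKT}
for $(b,w)$ and $(\tilde b,\tilde w)$ with arbitrary finite non-negative
weights, then
\begin{equation}\label{eq:stable}
\|t-\tilde t\|\le K\big(\|b-\tilde b\|+\|w-\tilde w\|\big).
\end{equation}
Indeed, monotonicity of the subdifferential of $|\cdot|$ gives
$(G-\tilde G)'(t-\tilde t)\ge-\|w-\tilde w\|\,\|t-\tilde t\|$, and
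$G-\tilde G=C_n(b-\tilde b)-C_n(t-\tilde t)$.

\subsection{Proofs for Section~\ref{sec:LS}}

\begin{proof}[Proof of Lemma~\ref{lem:corners}]
On each open orthant the stated function is strictly convex and tends to
infinity at the boundary and at infinity. Its stationarity equations are
$q_j(v)=a_j$. This proves the first claim.

Let $v\in M(a)$ be no corner, so that $I=\{j:q_j(v)=a_j\}$ has fewer than
$p$ elements. Choose $u\ne0$ with $\langle v,u\rangle_j=0$ for $j\in I$. For
these $j$ we have $(C_nu)_j=-u_j(C_nv)_j/v_j$, and hence
$q_j(u)=-a_ju_j^2/v_j^2\le0$. It follows that $v\pm\delta u\in M(a)$ for
small $\delta>0$. Thus all extreme points of the compact convex hull of
$M(a)$ are corners. The last claim follows because $s_j$ is convex.
\end{proof}

\subsection{Proofs for Section~\ref{sec:01}}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By \eqref{eq:sbar}, $\lambda_j\ge4\mu_n^2$, so all $\lambda_j$ and
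$\bar s_j$ diverge.

\emph{Upper bound.} Fix $j$ with $\rho_j<\infty$. Put $a_j=d_n\lambda_j+1$
and $a_i=(1-\mu_n^{-1/2})\lambda_i$ for $i\ne j$. Then $a_i/\lambda_i\to1$
for all $i$. Let $\theta$ be a corner of $M(a)$ at which $s_j$ is maximal.
The set $M(a)$ lies between two dilates of $M(\lambda)$ whose factors tend
to one. Lemma~\ref{lem:corners} therefore gives $s_j(\theta)/\bar s_j\to1$
and $s_i(\theta)\le(1+o(1))\bar s_i$. Consequently,
$$
\frac{q_i(\theta+Z_n)}{\lambda_i}=1-\mu_n^{-1/2}+O_p(\mu_n^{-1})
\quad(i\ne j),\qquad
\frac{q_j(\theta+Z_n)-\lambda_j}{\sigma\bar s_j}\dto N(\rho_j,1).
$$
By \eqref{eq:zero}, $\P(t=0)\to\Phi(-\rho_j)$. On that event $h=\theta$, and
coverage fails because $q_j(\theta)>d_n\lambda_j$.

\emph{Lower bound.} Fix $j$, a radius $R$ and any sequence $\theta$. Let
$A_n=\{z:\|z\|\le R,\ q_j(h)>d_n\lambda_j\}$. By tightness and a union
bound, it suffices to show $\limsup_n\P(Z_n\in A_n)\le\Phi(-\rho_j)$. On
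$A_n$, \eqref{eq:expand} gives
\begin{equation}\label{eq:violation}
-\langle D,z\rangle_j>(d_n-1)\lambda_j+\big(\lambda_j-q_j(D)\big)-q_j(z).
\end{equation}
The left-hand side is $O(\bar s_j)$. If $\rho_j=\infty$, the set $A_n$ is
thus eventually empty. Otherwise we consider only those $n$ for which $A_n$
is non-empty, and all estimates below are uniform on $A_n$.

By \eqref{eq:violation}, $\lambda_j-q_j(D)=O(\bar s_j)=o(\lambda_j)$. By
\eqref{eq:slack}, both $b_jG_j$ and $D_jG_j$ equal $(1+o(1))\lambda_j$.
Since $q_j(D)>0$ and $s_j(D)\le\bar s_j$, we have
$|D_j|+|G_j|\le K\bar s_j$. Hence $|b_j|\to\infty$, and
$$
D_j=(1+o(1))\theta_j,\qquad G_j=(1+o(1))\lambda_j/\theta_j .
$$
So $\langle D,z\rangle_j=\ell_n(z)+o(\bar s_j)$ for the linear form
$\ell_n(z)=\theta_jW_j+\lambda_jz_j/\theta_j$. The norm of $\ell_n$ with
respect to $\|\cdot\|_n$ is $(1+o(1))s_j(D)\le(1+o(1))\bar s_j$. By
\eqref{eq:violation}, $A_n$ lies in a half-space whose $\|\cdot\|_n$-distance
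from the origin is at least $\sigma\rho_j-o(1)$. The claim follows by
passing to subsequences along which the unit normal converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}(a)]
For every $\theta$, \eqref{eq:expand} gives
$q_j(h)\le\lambda_j+\bar s_j\|Z_n\|_n+K\|Z_n\|^2$. Since $\bar s_j$ is
bounded away from zero, $\mu_n(d_n-1)\to\infty$ is sufficient.

Conversely, suppose that $\mu_n(d_n-1)\le A$ along a subsequence, where
$A>0$. We may assume that $\mu_n$ either diverges or is bounded. In the
first case, apply Theorem~\ref{thm:bounds} to $1+A/\mu_n$ along a further
subsequence on which the $\rho_j$ exist. There,
$\limsup\pi_n(d_n)\le\Phi(A/\sigma)<1$.

Now let $\mu_n$ be bounded. We may assume that $\mu_n=\lambda_j/\bar s_j$
for a fixed $j$. Take a corner $v$ of $M(\lambda)$ with $s_j(v)=\bar s_j$,
and put $b^0=\eta\mu_nv$ for a constant $\eta>0$. Then
$s_i(b^0)\le\eta\lambda_i$ for all $i$, with equality for $i=j$. If $\eta$
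is small enough, \eqref{eq:tuning} gives, for $\|u\|_n\le\eta$ and all $i$,
$$
|q_i(b^0+u)|\le\eta^2\mu_n^2\lambda_i+\eta^2\lambda_i+K\eta^2\le\lambda_i .
$$
Thus $t=0$ whenever $\|b-b^0\|_n\le\eta$.

Let $u_n=C_n^{-1}\nabla q_j(b^0)/s_j(b^0)$. Then $\|u_n\|_n=1$ and
$\langle b^0,u_n\rangle_j=\eta\lambda_j$. Both $(u_n)_j$ and $(C_nu_n)_j$
are positive linear combinations of $b_j^0$ and $(C_nb^0)_j$, which have the
same sign. So $q_j(u_n)>0$. For a constant $R>\sup_nd_n/\eta$, the parameter
$\theta=b^0+Ru_n$ therefore satisfies $q_j(\theta)>d_n\lambda_j$. Coverage
fails when $\|Z_n+Ru_n\|_n\le\eta$, and the probability of this event stays
bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}(b)]
\emph{Sufficiency.} Passing to subsequences, we may assume that
$\lambda_j=\lambda^*$ for a fixed $j$. Put $\kappa=(C_n^{-1})_{jj}$,
$\theta_j=L\sqrt\kappa$, and $\theta_i=\lambda^*$ for $i\ne j$. Uniformly for
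bounded $z$, we have $G_i=O(1)$ for $i\ne j$. Hence $D_j=\kappa G_j+O(1)$,
and also $\kappa w_j=\theta_j+O(1)$. If $t_j<0$, then $D_j=-\theta_j+O(1)$
and $t_j=2\theta_j+O(1)$, which is impossible for large $n$. Both $t_j=0$
and $t_j>0$ give $D_j=\theta_j+O(1)$. Thus $q_j(h)=\lambda^*+O(L)$, which
eventually exceeds $d_n\lambda^*$ if $L(d_n-1)\to-\infty$.

\emph{Necessity.} By monotonicity, it suffices to show
$\liminf\pi_n(d_n)>0$ for $d_n=1-A/L$ with $A>0$ fixed. We show that every
subsequence of every sequence $\theta$ has a further subsequence along which
coverage holds for all $z$ in a fixed non-empty open set. The claim then
follows from the portmanteau theorem.

\emph{Step 1: a base point.} Passing to a subsequence and changing signs of
regressors, we may assume that $\theta_j\ge0$ and that $\theta_j$,
$\lambda_j$ and $\lambda_j/(1+\theta_j)$ converge in $[0,\infty]$. By
\eqref{eq:tuning}, the indices fall into three classes:
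\begin{align*}
I_1&:\ \lambda_j/(1+\theta_j)\to\infty,\\
I_2&:\ \theta_j\to\bar\theta_j<\infty\text{ and }
\lambda_j\to\bar\lambda_j\in(0,\infty),\\
I_3&:\ \theta_j\to\infty\text{ and }\lambda_j/\theta_j\to\omega_j<\infty .
\end{align*}
Let $z^*$ be the minimizer, on its open domain, of the strictly convex
function
$$
f(z)=\tfrac12z'Cz-A^2\sum_{j\in I_1}\log z_j
-\sum_{j\in I_2}\bar\lambda_j\log(\bar\theta_j+z_j)
-\sum_{j\in I_3}\omega_jz_j .
$$
Then $z_j^*(Cz^*)_j=A^2$ for $j\in I_1$, and $(Cz^*)_j>0$ for $j\in I_2$.
Choose a small compact box $N$ centered at $z^*$ such that, for $z\in N$ and
large $n$, all $b_j$ are positive, $W_j>0$ for $j\in I_1\cup I_2$, and
$A^2/2\le z_jW_j\le2A^2$ for $j\in I_1$. For $j\notin I_1$, the weights
$w_j$ are bounded on $N$, and $W_j-w_j$ converges uniformly on $N$ to
$F_j=\partial f/\partial z_j$.

The Hessian of $f$ is positive definite. Hence
$z\mapsto(z_{I_1},(F_j(z))_{j\notin I_1})$ is a local diffeomorphism at
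$z^*$. The image of the interior of $N$ thus contains
$U_0\times(-\eta_0,\eta_0)^{p-|I_1|}$ for an open ball $U_0$ and some
$\eta_0>0$.

\emph{Step 2: fixing signs.} Let $\bar h(z_{I_1})$ be the value of $h$ when
the components of $z$ outside $I_1$ are replaced by those of $z^*$. This
replacement does not change the weights in $I_1$, so \eqref{eq:stable} gives
$\|h-\bar h(z_{I_1})\|\le K_1$ on $N$ for a constant $K_1$.

For a given sign vector of $t$, the candidate solution of \eqref{eq:KKT} is
linear in $(b,w)$. After multiplication by $\prod_ib_i$, the conditions for
its validity and the resulting values of $\bar h_j$ become polynomial in
$z_{I_1}$, of degree at most $p+1$. So the signs of all $\bar h_j$ are
determined by the signs of a fixed number of such polynomials. Along a
subsequence, each polynomial either vanishes identically or, after
normalization of its coefficients, converges to a non-zero polynomial.
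Choose a closed ball in $U_0$ on which none of these limits vanishes, and
let $U_1$ be its interior. Along a further subsequence, there is a fixed set
$I_3^+\subseteq I_3$ such that, on $U_1$, we have $\bar h_j\ge0$ for
$j\in I_3^+$ and $\bar h_j<0$ for $j\in I_3\setminus I_3^+$. (If $I_1$ is
empty, only the choice of the subsequence is needed.)

\emph{Step 3: coverage.} For $0<\eta<\eta_0$, consider the points $z$ in the
interior of $N$ with $z_{I_1}\in U_1$, with $F_j(z)\in(\eta/2,\eta)$ for
$j\in I_3^+$, and with $F_j(z)\in(-\eta,-\eta/2)$ for all other
$j\notin I_1$. They form a non-empty open set. Let $z$ belong to it, and let
$n$ be large.

For $j\in I_1\cup I_2$ we have $0<W_j<w_j$. Hence $t_j(G_j-W_j)\ge0$ and
$$
q_j(h)=(\theta_j-t_j)(G_j-W_j)\le\theta_j(w_j-W_j).
$$
For $j\in I_2$ this is at most $2\eta\theta_j$. For $j\in I_1$ we have
$\lambda_j\to\infty$, and the inequality gives
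$$
\lambda_j-q_j(h)\ge\frac{\lambda_jz_j}{b_j}+b_jW_j-z_jW_j
\ge A\sqrt{2\lambda_j}-2A^2\ge A\sqrt{\lambda_j}\ge(1-d_n)\lambda_j .
$$

Let $j\in I_3$. If $|h_j|\le K_1$, then $t_j=\theta_j-h_j>0$, so $G_j=w_j$
and $q_j(h)\le2\eta K_1$. If $h_j>K_1$, then $j\in I_3^+$, so
$G_j\le w_j<W_j$ and $q_j(h)\le0$. If $h_j<-K_1$, then $j\notin I_3^+$ and
$t_j>0$, so $G_j=w_j>W_j$ and again $q_j(h)\le0$.

By \eqref{eq:tuning}, a sufficiently small fixed $\eta$ makes all these
bounds at most $d_n\lambda_j$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:dist}}

Fix a configuration. A vector $t$ equals $\tau(x)$ if and only if $t\in\K$
and $r=Ct-x$ satisfies
\begin{equation}\label{eq:cone}
r_j=0\quad(j\in T),\qquad g_jr_j\ge0\ \text{ and }\ t_jr_j=0\quad(j\in S).
\end{equation}
For $j\in J$ we have $m_jg_j=\lambda_j^0>0$ and $B_{jj}-C_{jj}=g_j/m_j$.
Therefore $m_j(Bz)_j=\langle m,z\rangle_j^0$, and
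$$
\Delta_j(x):=m_j(B\tau(x)-x)_j=m_j(C\tau(x)-x)_j+g_j\tau_j(x)
$$
is a sum of two non-negative terms. It follows that
\begin{equation}\label{eq:H}
H_\gamma(z)=\max_{j\in J}
\frac{-\langle m,z\rangle_j^0-\Delta_j(c+Bz)}{\lambda_j^0}.
\end{equation}
Projections are non-expansive, and $m$ and $B$ are bounded over all
configurations. Hence the functions $\Delta_j$, and the functions $H_\gamma$
with non-empty $J$, have a common Lipschitz constant.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We regard $t$, $D$, $G$ and $w$ as functions of $z$. All remainders are
uniform on bounded sets of $z$.

\emph{Step 1: bounded increments.} Since $D\in M(\lambda)$, we always have
$|G_j|<K_0L$ for a constant $K_0$. So \eqref{eq:KKT} remains true with $w_j$
replaced by $\min(w_j,K_0L)$. This truncated weight is Lipschitz in $b_j$
with the bounded constant $K_0^2L^2/\lambda_j$. By \eqref{eq:stable},
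$\|t(z)-t(0)\|\le K\|z\|$. Pass to a subsequence along which
$D(0)/L\to m\in\M$ and $\theta/L\to\vartheta\in[-\infty,\infty]^p$. Then
$D(z)/L\to m$ and $G(z)/L\to g=Cm$.

\emph{Step 2: the configuration.} If $\vartheta_j$ is finite,
\eqref{eq:KKT} implies $|\vartheta_jg_j|\le\lambda_j^0$. There are three
cases.
\begin{itemize}
\item If $\vartheta_j$ is finite and $|\vartheta_jg_j|<\lambda_j^0$, then
eventually $t_j(z)=0$, so $\vartheta_j=m_j$. Put $\zeta_j=0$. Then $j\in O$.
\item If $\vartheta_jg_j=\zeta_j\lambda_j^0$ with finite $\vartheta_j$ and
$\zeta_j=\pm1$, put $\xi_j=\sgn(g_j)$. From $t_jG_j\ge0$ we get
$\zeta_j\lambda_j^0-q_j^0(m)=(\vartheta_j-m_j)g_j\ge0$. If the inequality is
strict, then $j\in T$ and eventually $\sgn t_j(z)=\xi_j$. Otherwise $j\in S$
and $\vartheta_j=m_j$.
\item If $\vartheta_j=\pm\infty$, then $g_j=0$. Put $\zeta_j=1$ and
$\xi_j=\sgn(\vartheta_j)$. Then $j\in T$ and eventually $\sgn t_j(z)=\xi_j$.
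\end{itemize}
For $j\notin O$, define $r_j(z)=\xi_jw_j(z)-G_j(z)$. By \eqref{eq:KKT}, for
large $n$ we have $t(z)\in\K$, and \eqref{eq:cone} holds for $t(z)$ and
$r(z)$. A Taylor expansion gives
$$
\xi_jw_j(z)=\xi_jw_j(0)-\frac{\zeta_jg_j^2}{\lambda_j^0}z_j+o(1).
$$
Together with Step~1 and $C_n\to C$, this yields
$$
r_j(z)=r_j(0)+\big(C(t(z)-t(0))-Bz\big)_j+o(1),\qquad j\notin O.
$$
Put $r_j(0)=0$ for $j\in O$, and $c_n=Ct(0)-r(0)$. We have shown that there
is a vector $x_n(z)=c_n+Bz+o(1)$ with
$$
t(z)=\tau(x_n(z)),\qquad r_j(z)=\big(Ct(z)-x_n(z)\big)_j\quad(j\notin O).
$$
No bound on $c_n$ is required here.

\emph{Step 3: the constraints.} For $j\notin J$, we have
$q_j(h)/L^2\to q_j^0(m)<\lambda_j^0$, so the $j$-th constraint eventually
holds. For $j\in J$, the sign of $b_j$ is eventually $\xi_j$, and
\eqref{eq:slack} reads
$$
\lambda_j-q_j(D)=b_jr_j+G_jt_j=(1+o(1))L\,\Delta_j(x_n(z)).
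$$
The last step uses that both summands are non-negative. By
\eqref{eq:expand},
$$
\frac{q_j(h)-\lambda_j}{L}
=-\langle m,z\rangle_j^0-(1+o(1))\Delta_j(c_n+Bz)+o(1),
$$
while $(d_n-1)\lambda_j/L\to\nu\lambda_j^0$. Recall that $\Delta_j\ge0$ and
that $\langle m,z\rangle_j^0$ is bounded. By \eqref{eq:H}, for $\|z\|\le R$
and large $n$,
$$
H_{\gamma_n}(z)\le\nu-\delta/2\ \Longrightarrow\ \text{coverage}\
\Longrightarrow\ H_{\gamma_n}(z)\le\nu+\delta/2 .
$$
By Skorokhod's representation theorem we may assume that $Z_n\to Z$ almost
surely. If $J$ is non-empty, the common Lipschitz constant gives
$H_{\gamma_n}(Z_n)-H_{\gamma_n}(Z)\to0$ almost surely. Letting $R\to\infty$
finishes the proof. If $J$ is empty, the coverage probability tends to one
and the claim is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
Only configurations with non-empty $J$ matter. For $j\in J$ we have
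$\langle m,m\rangle_j^0=2\lambda_j^0$. Let $\delta>0$, and obtain $\gamma'$
from $\gamma$ by replacing $c$ with $c+\delta Bm/2$. By \eqref{eq:H},
$H_{\gamma'}(z)=H_\gamma(z+\delta m/2)+\delta$. The total variation distance
between $Z+\delta m/2$ and $Z$ is at most $K\delta$, uniformly in $m\in\M$.
Hence
$$
\Gamma(\nu)\le\Gamma(\nu+\delta)\le\Gamma(\nu)+K\delta .
$$

Fix $\nu$. By \eqref{eq:H} and $\Delta_j\ge0$, we have $H_\gamma\le\nu$ on
the unit ball around $Rm$, for a large $R$ that does not depend on $\gamma$.
Thus $\Gamma(\nu)>0$. Next take
$m=((\lambda_1^0/C_{11})^{1/2},0,\dots,0)'$, $\zeta=(1,0,\dots,0)'$ and any
$c$ with $m_1c_1>\nu\lambda_1^0$. On the event $m_1(c+BZ)_1\le0$, which has
positive probability, $\tau(c+BZ)=0$ and $H_\gamma(Z)>\nu$. Thus
$\Gamma(\nu)<1$.

The Gaussian isoperimetric inequality \citep{Bor75} states that the closed
$u$-neighborhood of a closed set of standard Gaussian measure $\Phi(a)$ has
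measure at least $\Phi(a+u)$. Apply it to $\{H_\gamma\le\nu\}$ after
standardizing $Z$, and use the common Lipschitz constant. Taking the infimum
over $\gamma$ gives
$$
\Phi^{-1}(\Gamma(\nu+\delta))\ge\Phi^{-1}(\Gamma(\nu))+\delta/K .
$$
So $\Gamma$ is strictly increasing, with limits $0$ and $1$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) Choose $\beta_n$ whose coverage probability is within $1/n$ of
$\pi_n(d_n)$, and a subsequence along which the limit inferior is attained.
Proposition~\ref{prop:local} gives
$\liminf\pi_n(d_n)\ge\Gamma(\nu-\delta)$. Now let $\delta\to0$ and use
Proposition~\ref{prop:Gamma}.

\smallskip

(b) Fix $\delta>0$ and a configuration $\gamma=(m,\zeta,c)$ with non-empty
$J$ and
$$
\P(H_\gamma(Z)\le\nu+\delta)\le\Gamma(\nu+\delta)+\delta .
$$
We construct parameters that realize $\gamma$. Put $t^0=\tau(c)$ and
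$r^0=Ct^0-c$, and consider the equations
\begin{equation}\label{eq:realize}
\big(m_{n,j}+t_j^0/L\big)\big((C_nm_n)_j+r_j^0/L\big)
=\zeta_j\lambda_j/L^2,\qquad j\in S,
\end{equation}
for $m_n\in\R^p$. In the limit they read $q_j^0(m)=\zeta_j\lambda_j^0$, and
by regularity their Jacobian at $m$ has full row rank. The implicit function
theorem, with parameters $(C_n,1/L,\lambda/L^2)$, provides solutions
$m_n\to m$. Put $\tilde D=Lm_n$, $\tilde G=C_n\tilde D$, and
$$
\theta_j=\tilde D_j\ \ (j\in O),\qquad
\theta_j=\tilde D_j+t_j^0\ \ (j\in S),\qquad
\theta_j=\zeta_j\lambda_j/\tilde G_j\ \ (j\in T).
$$
If $j\in T$ and $\tilde G_j=0$, take $\theta_j=n\lambda_j$ instead.

We check \eqref{eq:KKT} at $z=0$ for $\tilde t=\theta-\tilde D$ and large
$n$. For $j\in O$, we have $\tilde t_j=0$ and
$|\theta_j\tilde G_j|<\lambda_j$. For $j\in S$, \eqref{eq:realize} and
\eqref{eq:cone} give $w_j=|\tilde G_j|+|r_j^0|$,
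$\tilde t_j\tilde G_j\ge0$ and $\tilde t_jr_j^0=0$. For $j\in T$ with
$\tilde G_j\ne0$, we have $w_j=|\tilde G_j|$ and
$\tilde t_j\tilde G_j=\zeta_j\lambda_j-q_j(\tilde D)>0$. For $j\in T$ with
$\tilde G_j=0$, the condition holds once the weight $w_j=1/n$ is replaced by
zero. By \eqref{eq:stable}, the actual solution satisfies
$t(0)=\tilde t+o(1)$.

Along any subsequence on which $\theta/L$ converges in
$[-\infty,\infty]^p$, the proof of Proposition~\ref{prop:local} therefore
produces the given $m$ and $\zeta$, with $t_S(0)\to t_S^0$ and
$r_S(0)\to r_S^0$. Since $t_O(0)=t_O^0=0$ and $r_T(0)=r_T^0=0$, we can write
$$
c_n=Ct(0)-r(0)=c+Cu_n+v_n+o(1),
$$
with $u_n$ supported on $T$ and $v_n$ supported on $O$. For such vectors,
$\tau(x+Cu_n+v_n)=\tau(x)+u_n$, and hence
$\Delta_j(x+Cu_n+v_n)=\Delta_j(x)$ for $j\in J$. By \eqref{eq:H},
$H_{\gamma_n}\to H_\gamma$ uniformly. Proposition~\ref{prop:local}, applied
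with $\delta/2$, now gives
\begin{equation}\label{eq:upper}
\limsup_n\pi_n(d_n)\le\Gamma(\nu+\delta)+\delta .
\end{equation}
Let $\delta\to0$ and combine this with (a).

\smallskip

(c) Regularity was used only to solve \eqref{eq:realize}. Without it, take
$m_n=m$ and solve \eqref{eq:realize} for $\lambda_j$, $j\in S$, keeping $L$
and the other tuning parameters unchanged. The solution
$\lambda^{(\delta)}$ satisfies $\lambda_j^{(\delta)}/\lambda_j\to1$. The
arguments above use $L$ only through $L\to\infty$,
$\lambda/L^2\to\lambda^0$ and $L(d_n-1)\to\nu$, so \eqref{eq:upper} holds
for $\lambda^{(\delta)}$. Put $\tilde\lambda=\lambda^{(\delta_n)}$, where
$\delta_n\to0$ sufficiently slowly. Then $\tilde\lambda_j/\lambda_j\to1$ and
$\limsup\pi_n(d_n)\le\Gamma(\nu)$. Part (a) applies to $\tilde\lambda$ as
well.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sandwich}]
The lower bound follows from \eqref{eq:H}, $\Delta_j\ge0$ and a union bound,
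because $\langle m,Z\rangle_j^0$ is centered normal with standard deviation
at most $\sigma\bar s_j^0$. The upper bound follows from
Theorems~\ref{thm:bounds} and~\ref{thm:exact}(a), since
$\bar s_j/L\to\bar s_j^0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
The set $\M$ is bounded locally uniformly in $C$, and linear dependence is
preserved under limits. So the irregular matrices form a relatively closed
set. Fix an index set $S$, signs $\zeta_j$ for $j\in S$, and all entries of
$C$ other than $C_{jj}$, $j\in S$. On $\{m:m_j\ne0\text{ for }j\in S\}$,
define the smooth map
$$
F_j(m)=m_j^{-2}\Big(\zeta_j\lambda_j^0-m_j\sum_{i\ne j}C_{ji}m_i\Big),
\qquad j\in S.
$$
Then $q_j^0(m)-\zeta_j\lambda_j^0=m_j^2(C_{jj}-F_j(m))$. Where these
expressions vanish, $\nabla q_j^0=-m_j^2\nabla F_j$. Dependent gradients can
therefore occur only if $(C_{jj})_{j\in S}$ is a critical value of $F$. The
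first claim follows from the theorems of Sard and Fubini, as there are
finitely many choices of $S$ and signs.

For the second claim, apply the inequality
$2(a'x)(b'x)\ge(a'b-\|a\|\|b\|)\|x\|^2$ with $x=C^{1/2}m$ and with $a$, $b$
the $j$-th columns of $C^{-1/2}$ and $C^{1/2}$. This gives
$$
-2q_j^0(m)\le\Big(\sqrt{C_{jj}(C^{-1})_{jj}}-1\Big)m'Cm .
$$
If $m\in\M$ and $q_j^0(m)=-\lambda_j^0$, then $m'Cm\le l_0-2\lambda_j^0$,
contradicting the hypothesis. So only the indices in
$J=\{j:q_j^0(m)=\lambda_j^0\}$ need to be checked. Their Jacobian with
respect to $m_J$ is $\diag(m_J)(C_{JJ}+\diag(\lambda_j^0/m_j^2))$, which is
invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Write $z_\alpha=\Phi^{-1}(1-\alpha)$.

(a) Take any sequence $\theta$. By Step~1 in the proof of
Proposition~\ref{prop:local}, along a subsequence $D/L$ and $h/L$ converge
in probability to some $m\in\M$. With probability tending to one, the
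constraints outside $J=\{j:q_j^0(m)=\lambda_j^0\}$ hold and $k(h)\ge|J|$.
For $j\in J$, we have $s_j(h)/L\to s_j^0(m)>0$ in probability, and
\eqref{eq:expand} gives
$$
(q_j(h)-\lambda_j)/L\le-\langle m,Z_n\rangle_j^0+o_p(1).
$$
Each constraint in $J$ thus fails with probability at most
$\alpha/|J|+o(1)$. So the limit inferior of the infimal coverage is at least
$1-\alpha$.

For the converse, fix $\delta>0$ and let $\theta=(x_n,0,\dots,0)'$, where
$x_n>0$ solves $q_1(\theta)=\lambda_1+\sigma s_1(\theta)(z_\alpha+\delta)$.
Then $x_n$ and $s_1(\theta)$ are of order $L$, and $q_i(\theta)=0$ for
$i\ne1$. Hence $k(\theta)=1$ and $\P(\theta\in\Rc_n)\to0$. By
\eqref{eq:zero}, $\P(t=0)\to\Phi(-z_\alpha-\delta)$. The limit superior of
the infimal coverage is therefore at most $\Phi(z_\alpha+\delta)$. Let
$\delta\to0$.

\smallskip

(b) Suppose that, along a subsequence, points $v_n\notin\Rc_n'$ satisfy the
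stated conditions for a fixed $j$. Summing the conditions shows that
$v_n=O(L)$, so we may assume $v_n/L\to m$. Put $\theta=-v_n$. With
probability tending to one, $|q_i(\theta+Z_n)|\le\lambda_i$ for $i\ne j$ and
$q_j(\theta+Z_n)\ge-\lambda_j$. The remaining inequality
$q_j(\theta+Z_n)\le\lambda_j$ has probability tending to one if
$q_j^0(m)<\lambda_j^0$. Otherwise $s_j^0(m)>0$, and it has probability at
least $\Phi(\delta-z_\alpha)-o(1)$. By \eqref{eq:zero},
$\liminf\P(t=0)>\alpha$. On the event $t=0$ we have
$\sqrt n(\betaAL-\beta)=v_n\notin\Rc_n'$, which contradicts the assumed
coverage.
\end{proof}

\end{document}
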